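# Descent to good quotients from a single cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nevins's criteria for an equivariant coherent sheaf, or a bounded-above complex of such sheaves, to descend to a good quotient. Both criteria follow from one three-term exact sequence of representations of one stabilizer. There is no induction on degrees.

## 1. Introduction

Let $k$ be a field of characteristic zero, and let $G$ be a reductive $k$-group, possibly disconnected. Let $X$ be a $G$-scheme locally of finite type over $k$, with a good quotient $\pi\colon X\to Y$. In particular, $\pi$ is affine and invariant, and $\mathcal O_Y=(\pi_*\mathcal O_X)^G$. We do not assume that $X$ is reduced, separated or quasi-compact.

An equivariant sheaf *descends* if it is equivariantly isomorphic to $\pi^*N$ for a quasi-coherent sheaf $N$ on $Y$. An equivariant complex *descends* if it is isomorphic, in the equivariant derived category, to $L\pi^*N$ for a bounded-above quasi-coherent complex $N$ on $Y$.

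**Theorem 1** (Nevins [N, Theorems 1.3 and 1.2]). *Let $p$ range over the closed points of $X$ that lie in closed orbits.*

1. *A bounded-above equivariant complex $E$ of coherent sheaves descends if and only if every $H^j(E\otimes^L k(p))$ is generated by elements invariant under the isotropy group of $p$.*
2. *An equivariant coherent sheaf $M$ descends if and only if every $M\otimes k(p)$ and every $\operatorname{Tor}_1^{\mathcal O_X}(M,k(p))$ is generated by such elements.*

*If $k$ is algebraically closed, these conditions say that the isotropy representations are trivial.*

The meaning of "isotropy" when $k\ne\bar k$ is spelled out in §4.

### Previous proofs

For vector bundles the criterion is due to Kempf [DN, Théorème 2.3], and Alper extended it to good moduli spaces [A, Theorem 10.3]. Versions for complexes and finite groups appear in [T] and [AMO].

Nevins proves (1) by induction on degrees. At each step he constructs a new equivariant locally free complex whose top term descends. Reductivity of the stabilizers (Matsushima's theorem) carries the hypothesis to the next step. He proves (2) separately, using presentations.

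The simplest earlier proof I know is Rydh's [R, Theorems 1.3 and 1.5]. Working locally on the quotient, he lifts a basis of the top fibre cohomology to a map $\mathcal O^{\oplus r}[-m]\to E$. He replaces $E$ by the cone of this map, checks the hypothesis again, compares the two counits, and inducts. Sheaves again have their own argument. His results also cover non-noetherian stacks with good moduli spaces, which we do not treat.

### What is new

The contribution of this note is the proof. The proofs above build an approximation to $E$ by descended bundles, one degree at a time. We instead take the cone of the canonical map $L\pi^*(\pi_*E)^G\to E$ and look at its top cohomology sheaf at one point. This removes the induction, the construction of equivariant presentations or approximations, and the separate argument for sheaves. We need neither Matsushima's theorem nor étale localization.

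Two ingredients are borrowed. The extension of an invariant vector from a closed orbit, in Step 2 below, is the classical step in Kempf's lemma. Studying the kernel of a pushforward through cohomology sheaves is familiar from birational geometry; see [Br, Lemma 3.1] and the descent lemma in [KKS, §2.1]. No descent criterion, not even Kempf's, is assumed.

## 2. Notation and standard facts

A *chart* is an open set $\operatorname{Spec}A=\pi^{-1}(\operatorname{Spec}B)$, where $\operatorname{Spec}B\subset Y$ is an affine open. Then $A$ is a finitely generated $k$-algebra and $B=A^G$. On a chart, equivariant quasi-coherent sheaves are $A$-modules with a compatible rational $G$-action. We write $E^G$ for $(\pi_*E)^G$, taken termwise.

We use the following textbook facts.

**(I) Invariants.** Taking invariants is exact on rational representations of $G$ and of $G_{\bar k}$ [M, Chapter 22]. It commutes with extension of the ground field.

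Consequently, on a chart, *$B$ is noetherian, and $M^G$ is a finite $B$-module for every finite equivariant $A$-module $M$*. We recall Hilbert's argument. For a $B$-submodule $N\subset M^G$, take invariants of the surjection $\bigoplus_{v\in N}A\to AN$ to get $(AN)^G=N$. So $M^G$ inherits the ascending chain condition from $M$. This includes the case $M=A$.

**(O) Orbits.** Let $x\in X(\bar k)$ have stabilizer $G_x\subset G_{\bar k}$. Its orbit $O$ is locally closed and isomorphic to $G_{\bar k}/G_x$, and its boundary is a union of orbits of smaller dimension [Bo, 1.8 and 6.7]. (These statements can be checked on charts.) Hence every nonempty closed invariant subset of $X_{\bar k}$ contains a closed orbit, namely any of its orbits of least dimension.

**Derived pullback.** There is a natural map $L\pi^*N\to\pi^*N$. On a chart it is represented by $A\otimes_BF\to A\otimes_BN$, where $F\to N$ is any bounded-above free resolution over $B$, and $G$ acts only on $A$. This is all we use about $L\pi^*$. So the proof reads the same for complexes of quasi-coherent sheaves, as in [N], and for complexes with quasi-coherent cohomology.

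For $x\in X(\bar k)$, put
$$h^j_x(E)=H^j(Lx^*E).$$
Each $g\in G(\bar k)$ induces isomorphisms $h^j_x(E)\to h^j_{gx}(E)$, natural in $E$. In particular, an equivariant exact triangle gives a long exact sequence of representations of $G_x$. Since $h^j_x(L\pi^*N)=H^j(\bar k\otimes_BF)$,
$$G_x\text{ acts trivially on }h^j_x(L\pi^*N)\text{ for all }N\text{ and }j.\tag{$*$}$$

## 3. The proof

We prove a statement that contains both parts of Theorem 1. A truncated formulation of this kind also appears in [R, Theorem 1.5].

**Proposition 2.** *Let $E$ be a bounded-above equivariant complex of coherent sheaves, and let $n\in\mathbb Z\cup\{-\infty\}$. The following are equivalent.*

* **(a)** *The cone $C$ of the canonical map $L\pi^*(E^G)\to\pi^*(E^G)\to E$ has no cohomology in degrees $\ge n$.*
* **(b)** *The cone of some equivariant morphism $L\pi^*N\to E$ has no cohomology in degrees $\ge n$.*
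* **(c)** *For every $x\in X(\bar k)$ with closed orbit and every $j\ge n$, the group $G_x$ acts trivially on $h^j_x(E)$.*

*Proof.* Clearly (a) implies (b). Under (b), the functor $h^j_x$ kills the cone for $j\ge n$. So $h^j_x(L\pi^*N)\to h^j_x(E)$ is surjective for these $j$, and $(*)$ gives (c).

Now assume (c).

**Step 1. Each $H^j(C)$ is coherent and satisfies $H^j(C)^G=0$.**

Work on a chart. By (I), $E^G$ has a bounded-above resolution $F\to E^G$ by finite free $B$-modules. Then
$$C=\operatorname{Cone}(A\otimes_BF\to E),\qquad C^G=\operatorname{Cone}(F\to E^G),$$
where the second equality holds because $F$ is free and $A^G=B$. The first complex consists of finite $A$-modules, and the second is acyclic. By exactness of invariants, $H^j(C)^G=H^j(C^G)=0$.

Suppose that (a) fails. Since $C$ is bounded above, there is a largest $m$ such that $Q=H^m(C)$ is nonzero, and $m\ge n$. By (O), the support of $Q_{\bar k}$ contains a closed orbit $O$. Choose $x\in O(\bar k)$ and put $W=x^*Q$. By Nakayama's lemma, $W\ne0$.

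**Step 2. $W^{G_x}=0$.**

Let $w\in W^{G_x}$. Since $O=G_{\bar k}/G_x$, the rule $gx\mapsto gw$ defines an invariant section of $Q_{\bar k}|_O$. On a chart containing $x$, the restriction $Q_{\bar k}\to Q_{\bar k}|_O$ is a surjection of modules, because $O$ is closed. By (I), our section lifts to an element of $Q^G\otimes_k\bar k$, which is zero by Step 1. Hence $w=0$.

**Step 3. The contradiction.**

Since $m$ is the top degree of $C$, right exactness of $x^*$ gives $h^m_x(C)=W$. The triangle defining $C$ therefore gives an exact sequence of representations of $G_x$,
$$h^m_x(E)\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }h^{m+1}_x\bigl(L\pi^*(E^G)\bigr).$$
By (c), the image of $\alpha$ lies in $W^{G_x}=0$. So $\beta$ is injective, and then $(*)$ shows that $G_x$ acts trivially on $W$. Thus $W=W^{G_x}=0$, a contradiction. $\square$

**Complexes.** Take $n=-\infty$. Then (b) says exactly that $E$ descends.

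**Sheaves.** Take $E=M$ and $n=-1$. For a sheaf $N$ and an equivariant map $u\colon\pi^*N\to M$, the cone of $L\pi^*N\to\pi^*N\to M$ has
$$H^{-1}=\ker u,\qquad H^0=\operatorname{coker}u,\qquad H^j=0\ \ (j>0).$$
So if $M$ descends, then (b) holds. If (a) holds, then $\pi^*(M^G)\to M$ is an isomorphism, and $M$ descends. The only possibly nonzero representations in (c) are the fibre $h^0_x(M)$ and the first Tor group $h^{-1}_x(M)$.

This proves Theorem 1 over every $k$, with the isotropy condition expressed at geometric points. The descended object is the globally defined coherent complex $E^G$, or sheaf $M^G$, so nothing has to be glued.

## 4. Closed points over a non-closed field

For $k=\bar k$ the proof is complete. In general it remains only to match (c) with the wording of Theorem 1.

Let $p$ be a closed point, and let $x\in X(\bar k)$ lie over it. The orbit of $p$ is the image of $G\times\operatorname{Spec}k(p)\to X$. Its preimage under the closed surjection $X_{\bar k}\to X$ is the union of the orbits of the finitely many conjugates of $x$. These orbits have equal dimension. So by (O), the orbit of $p$ is closed if and only if the orbit of $x$ is closed.

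The isotropy group $G_p\subset G_{k(p)}$ acts linearly on $V=H^j(E\otimes^Lk(p))$. Extending scalars from $k(p)$ to $\bar k$ gives the action of $G_x$ on $h^j_x(E)$. Hence $V$ is generated by invariants if and only if $G_x$ acts trivially on $h^j_x(E)$. This proves Theorem 1. $\square$

**Semilinear isotropy.** In an example at the end of [N, §3], isotropy is also allowed to act on $k(p)$, by permuting the geometric points over $p$. The proof covers this version too. For $v\in V$, write $v_x\in h^j_x(E)$ for its value at $x$. Call $v$ *fully invariant* if $gv_x=v_{gx}$ whenever $g\in G(\bar k)$ and both $x$ and $gx$ lie over $p$.

Generation by fully invariant elements implies (c), by taking $g\in G_x$. Conversely, under (b) and for $j\ge n$, the space $V$ is a quotient of
$$H^j\bigl(N\otimes^Lk(\pi(p))\bigr)\otimes_{k(\pi(p))}k(p).$$
It is therefore generated by classes pulled back from $Y$, and these are fully invariant. So Theorem 1 also holds with "fully invariant" in place of "invariant".

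**A caution.** The isotropy at $p$ must include the geometric stabilizers. It does so in both conventions above, and Nevins's base change argument also assumes this. One cannot use only the $k$-subgroup of $G$ that preserves the subscheme $\{p\}$, because the statement would then be false.

For example, let $k=\mathbb R$. Take the finite group scheme $G$ and the finite reduced scheme $X$ with
$$G(\mathbb C)=\{\pm1\}^2,\qquad X(\mathbb C)=\{a_1,a_{-1},b_1,b_{-1}\},$$
where conjugation swaps the two factors of $G$ and swaps $a_e$ with $b_e$. Let $(s,t)$ act by $a_e\mapsto a_{se}$ and $b_e\mapsto b_{te}$. Each closed point $\{a_e,b_e\}$ is preserved only by the identity, so the weakened condition is vacuous. But the geometric stabilizers have order two, so $\mathcal O_X$ tensored with the regular representation does not descend.
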